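\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathrm{Ext}}\nolimits}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}

\title{Failure of the Lazarsfeld--Rao Property \\
in Every Even Gorenstein Liaison Class \\
of Codimension at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In codimension~2, every member of an even liaison class is reached from a
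minimal one by ascending biliaisons.  We show that this fails in every even
Gorenstein liaison class of codimension $\ge 3$ in projective space, and that no
set of members of bounded degree, or of bounded shift, can take the place of the
minimal ones.  We also find a class of curves in $\PP^4$ that contains, in every
large shift, smooth curves that cannot be reached from any smaller shift even if
flat deformations are allowed at each step.  This answers two questions of
Hartshorne in the negative.
\end{abstract}

Liaison in codimension $2$ rests on two theorems.  Rao's theorem says which
schemes belong to the same even liaison class.  The Lazarsfeld--Rao property
says how a class is built: its members come from minimal ones by ascending
biliaisons and a deformation \cite{LR}, \cite{MDP}, \cite{BBM}, and the
deformation can even be omitted \cite{Str}, \cite[2.4]{H2}.  It is the second
theorem that turns liaison into a method of classification.  In higher
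codimension one hopes to recover both by using Gorenstein liaison \cite{M},
\cite{KMMNP}.  There has been recent progress on the first: Somasundaram
\cite{So} shows that zero-dimensional schemes and arithmetically
Cohen--Macaulay (ACM) curves are glicci, that is, in the Gorenstein liaison
class of a complete intersection.  This paper is about the second.

It has long been known that the minimal curves of a class in $\PP^4$ need not
form one irreducible family \cite[5.4.8]{M}, \cite{Les}.  Hartshorne
\cite[1.3b, 1.5b]{H1} therefore isolated the part of the property that might
survive.  Does every glicci scheme ascend from a linear space?  Does every
non-ACM curve ascend from some minimal curve, up to deformation?  He gave a
curve of degree $10$ in the class of two skew lines to show that the deformation
cannot be dropped \cite[4.6]{H1}.  Hartshorne, Sabadini and Schlesinger
\cite{HSS} proved that $56$ or more general points of $\PP^3$ admit no strictly
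descending biliaison; that theorem concerns a single step, and does not exclude
moving the points first by biliaisons of height zero.  The problem is discussed
further in \cite{MN} and \cite{CM}, and for curves on quadric threefolds in
\cite{HMN}.

For curves in $\PP^4$, we show that deformations do not save the property.  On
the elliptic quintic scroll there are smooth curves $C_h$ of degree $5h+11$, for
$h\ge 1$, that all lie in one even Gorenstein liaison class and have consecutive
shifts.  None of them can be reached from a curve of smaller shift by ascending
biliaisons and deformations, taken in any order (Theorem~3.4).  The same
phenomenon occurs in every positive dimension and every codimension $\ge 3$.

Then we show that without deformations the failure is universal.  Every even
Gorenstein liaison class of codimension $\ge 3$, ACM or not, has members that
can be reached by ascending biliaisons only from schemes of arbitrarily large
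degree and, in the non-ACM case, arbitrarily large shift (Theorem~5.1).  So a
class of codimension $c\ge 2$ is generated by members of bounded degree if and
only if $c=2$.  The simplest instance is a large set of points on a smooth
rational curve in $\PP^3$ that lies on no cubic surface.

The idea is to arrange that the equations of low degree of our scheme all vanish
on a scheme $Y$ of codimension $2$ that cannot move on any hypersurface.  This
rigidity comes from the numerical condition in the original paper of Lazarsfeld
and Rao \cite{LR}.  We prove that $Y$ persists through every descending chain of
biliaisons, and that its small depth bounds the total height of the chain.  To
place the examples in the required classes we use Schwartau's liaison addition
\cite{Sch}, \cite{HMN} and an explicit link, given in \S2.

\section{Definitions and Questions}

Let $k$ be an algebraically closed field of any characteristic, let
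$R=k[x_0,\dots,x_n]$, and let $\fm=(x_0,\dots,x_n)$.  Ideals are homogeneous,
and $I_{\le j}$ is the ideal generated by the forms of degree $\le j$ in $I$.  A
{\em scheme of codimension $c$} is a nonempty equidimensional closed subscheme
$V\subseteq\PP^n$ of that codimension, without embedded components.  We write
$I_V$ for its saturated ideal and $r=n-c$ for its dimension.

Two such schemes $V,V_1$ are {\em $G$-linked} if there is an arithmetically
Gorenstein (AG) scheme $X$ of codimension $c$ with $I_X:I_V=I_{V_1}$ and
$I_X:I_{V_1}=I_V$.  Chains with an even number of links define the {\em even
$G$-liaison classes}.  For example, let $J\subseteq I_V$ be a complete
intersection of height $c-1$, and let $G$ be a form that is a nonzerodivisor
modulo $J$.  Then the {\em basic double link} $J+GI_V$ is the ideal of a scheme
in the even class of $V$ \cite[\S3.2]{M}.

The {\em deficiency modules} of $V$ are the modules $H^i_\fm(R/I_V)$ for
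$i\le r$.  For a curve the only one that can be nonzero is the Rao module
$H^1_*(\cI_V)$.  They are constant in an even class, up to a common twist.  If
$V$ is not ACM, we define its {\em shift} $\sigma(V)$ to be the largest degree
in which one of them is nonzero.  The {\em minimal} members of a non-ACM class
are those of least shift.

We say that $V$ is obtained from $V'$ by an {\em elementary biliaison of height
$h$} if there is an ACM scheme $S$ of codimension $c-1$ containing both, with
\begin{equation}\label{bil}
I_V/I_S\cong (I_{V'}/I_S)(-h).
\end{equation}
The biliaison is {\em ascending} if $h\ge 0$.  The elementary Gorenstein
biliaisons of \cite{H1}, namely the linear equivalences $V\sim V'+hH$ on an ACM
scheme that is Gorenstein in codimension $1$, are a special case, and they are
even $G$-liaisons \cite[5.14]{KMMNP}, \cite[1.1]{H1}.  We put no condition on
the singularities of $S$, which makes our negative results stronger.

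\head{Lemma 1.1.}  {\em In an ascending biliaison $(\ref{bil})$,}

a) {\em the deficiency modules of $V$ are those of $V'$, twisted by $-h$;}

b) {\em $\dim (I_V/I_S)_j$ is a nondecreasing function of $j$;}

c) {\em $\dim (I_{V'})_j\ge\dim (I_V)_j$ for all $j$, with equality if $h=0$.}

\head{Proof.}  The ring $R/I_S$ has depth $r+2$.  Hence $H^i_\fm(R/I_V)\cong
H^{i+1}_\fm(I_V/I_S)$ for $i\le r$, which gives a).  It has a nonzerodivisor of
degree $1$, which gives b).  Then c) follows from b) and (\ref{bil}).

\head{Lemma 1.2.}  {\em If $V$ has degree $d$ and $p\notin V$, then some form of
degree $d$ in $I_V$ does not vanish at $p$.}

\head{Proof.}  Take linear forms $l_0,\dots,l_r$ vanishing at $p$, with no
common zero on $V$, and a linear form $x$ not vanishing at $p$.  Then $R/I_V$ is
a finite torsion-free module of rank $d$ over $k[l_0,\dots,l_r]$.  The
characteristic polynomial of $x$ on this module, evaluated at $x$, is the
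required form.

\bigskip
Here are Questions 1.3b and 1.5b of \cite{H1}, together with a weaker form that
makes sense for every class.

\head{Question 1.3.}  a) {\em Does every glicci scheme arise from a linear space
by a chain of ascending elementary biliaisons?}

b) {\em Does every non-ACM curve arise from a minimal curve of its even class by
such a chain, followed by a flat deformation through curves of the same class
and shift?}

c) {\em Given an even class, do all its members at least arise by such chains
from members of bounded degree, or of bounded shift?}

\section{A Gorenstein Link}

We need a way to recognize that two schemes are evenly linked.  The Gorenstein
ideal in the next proof is of the type constructed by Kustin and Miller
\cite{KM}; see also \cite{GN}.  The statement is close in spirit to the
criterion of Casanellas, Drozd and Hartshorne \cite[5.1]{CDH} for liaison on a
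normal AG scheme, whose methods also underlie \cite{So}.  We give a direct
proof.

\head{Proposition 2.1.}  {\em Let $I\subseteq I'$ be the ideals of two schemes
of codimension $c\ge 2$.  Suppose that $I'=I+(u)$, that $\fg=I:u$ is the ideal
of an {\em AG} scheme of codimension $c$, and that $H^r_\fm(R/I)\to
H^r_\fm(R/I')$ is surjective.  Then the two schemes are evenly $G$-linked.}

\head{Proof.}  {\bf Step 1.}  Choose $f_1,\dots,f_{c-2},F\in\fm I$ that form a
regular sequence together with $u$.  Put $A=R/(f_1,\dots,f_{c-2})$ and
$B=A/(F)$, and regard $I,I',\fg$ as ideals of height $2$ in $A$.  By Nakayama's
lemma, $I'\ne(u,F)$.

For $\fa=I$ or $\fg$, let $\fa^{-1}=\Hom_B(\fa B,B)$, taken inside the total
ring of fractions of $B$.  Then $\fa^{-1}/B=\Ext^1_B(A/\fa,B)$ is a twist of the
canonical module of $A/\fa$.  By hypothesis, the map $A/\fg\to A/I$ given by
multiplication by $u$ is injective on $H^{r+1}_\fm$.  So by local duality,
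multiplication by $u$ maps $I^{-1}/B$ onto the cyclic module $\fg^{-1}/B$.
Hence there is a homogeneous $\theta\in I^{-1}$ such that
\[
\fg^{-1}=B+B\rho,\qquad\mbox{where }\rho=u\theta .
\]

Choose $a,b\ge1$ with $a-b=\deg F+\deg\theta$, and let $G$ be a general form of
degree $a$.  Replace $I,I',u,\theta$ by $(F)+GI$, $(F)+GI'$, $Gu$, $\theta/G$.
The new ideals are basic double links of the old ones, $\fg$ and $\rho$ are
unchanged, and still $I'=I+(u)\ne(u,F)$.  Let $q$ be a general form of degree
$b$, and put $w=qF$.  Then $u,w$ is a regular sequence in $A$, and $\deg u=\deg
w+\deg\rho$.

{\bf Step 2.}  Let
\[
N=\{(y,y')\in A\oplus A \mid \rho y=y' \mbox{ in }\fg^{-1}\}.
\]
This is the kernel of a surjection from $A\oplus A$ to the maximal
Cohen--Macaulay $B$-module $\fg^{-1}$, so it is a maximal Cohen--Macaulay
$A$-module.  Since $\fg B$ is reflexive, the first projection maps $N$ onto
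$\fg$.  Also, if $(y,y')\in N$ and $F$ divides $y$, then $F$ divides $y'$.
Define a homogeneous ideal
\[
\fh=\{uy-wy' \mid (y,y')\in N\}.
\]
Then $\fh+(F)=u\fg+(F)\subseteq I$.  Furthermore
\begin{equation}\label{cap}
\fh\cap(F)=F\cdot(u,w).
\end{equation}
Indeed $(F,0)$ and $(0,F)$ belong to $N$; and if $F$ divides $uy-wy'$, it
divides $y$, hence also $y'$.  So a prime containing $\fh$ contains $(u,w)$ or
$u\fg+(F)$, and $\fh$ has height $2$.

If $uy=wy'$, then $(y,y')=p\,(w,u)$ for some $p\in A$, and this pair lies in $N$
exactly when $F$ divides $p$.  Omitting twists, we obtain an exact sequence
\[
0\to A\to N\to\fh\to 0 .
\]
It shows that $A/\fh$ is Cohen--Macaulay.  Since $\Ext^1_A(N,A)=0$, the
canonical module $\Ext^1_A(\fh,A)$ is cyclic.  Thus $A/\fh$ is Gorenstein, and
it links $I$ to $\fh:I$.

{\bf Step 3.}  Let $J=(u,F):I'=(u,F):I$.  We claim that
\[
\fh:I=(u)+wJ .
\]
For $y\in I$, let $z\in A$ represent $\theta y\in B$.  Then $(y,uz)\in N$, so
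$uy-wuz\in\fh$.  As $wu\in(Fu)\subseteq\fh$, we get $uI\subseteq\fh$.  Also
$wJI\subseteq w\cdot(u,F)\subseteq\fh$.

Conversely, suppose $tI\subseteq\fh$.  Since $F\in I$, (\ref{cap}) gives
$t=\alpha u+\beta w$.  Then $\beta wI\subseteq\fh\cap(F)$, so $\beta
qI\subseteq(u,qF)$.  As $q$ is a nonzerodivisor modulo $u$, we conclude that
$\beta I\subseteq(u,F)$, that is, $\beta\in J$.  This proves the claim.

So $I$ is linked to a basic double link of $J$, and $J$ is linked to $I'$.  The
total number of links is even.

\head{Remark 2.2.}  If $Z'\subseteq Z$ are finite sets of points that differ by
one point $p$, then $I_{Z'}/I_Z$ is a nonzero ideal of $R/I_p\cong k[t]$, hence
a twist of $R/I_p$.  So (2.1) shows that finite sets of points are glicci, which
is a case of the theorem of \cite{So}.

\section{Curves on the Elliptic Scroll in $\PP^4$}

In this section we answer Question 1.3b.  The point is that a Rao module can
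remember the surface on which a curve lies, so that no deformation can leave
that surface.

Let $E$ be an elliptic curve, and let $\cE$ be a nonsplit extension of a line
bundle of degree $3$ by a line bundle of degree $2$.  Let $\pi:Y=\PP(\cE)\to E$
be the ruled surface.  The complete linear system of $H=\cO_Y(1)$ embeds $Y$ in
$\PP^4$ as a scroll of degree $5$ \cite[V, Ex.~2.12]{AG}.  The quotient of
degree $3$ gives a section $\Lambda$, which is a cubic curve in a plane $\Pi$.

\head{Lemma 3.1.}  a) {\em $H^1_*(\cI_Y)=0$, and $H^1(\cO_Y(j))=0$ for $j\ne0$.
The ideal $I_Y$ is generated by five cubics, and the Hilbert function of $Y$
begins $1,5,15,30$.}

b) {\em The surface $\Sigma=Y\cup\Pi$ is {\em ACM} and Gorenstein in codimension
$1$, and $I_Y/I_\Sigma\cong(R/I_\Pi)(-3)$.}

\head{Proof.}  a) These facts are classical.  For $j>0$ the bundle $S^j\cE$ is
filtered by line bundles of degrees $2j,\dots,3j$.  So $H^1(\cO_Y(j))=0$ and
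$h^0(\cO_Y(j))=5j(j+1)/2$.  For $j<0$ we have $\pi_*\cO_Y(j)=0$, while
$R^1\pi_*\cO_Y(j)$ is zero or filtered by line bundles of negative degree, so
again $H^1(\cO_Y(j))=0$.  A general hyperplane section of $Y$ is a nondegenerate
elliptic quintic in $\PP^3$, which lies on no quadric.  Hence $Y$ lies on no
quadric, and $H^1(\cI_Y(j))=0$ for $j\le2$ by counting dimensions.  Since also
$H^1(\cO_Y(1))=H^2(\cO_Y)=0$, the sheaf $\cI_Y$ is $3$-regular, and the rest
follows.

b) The five cubics restrict on $\Pi$ to scalar multiples, not all zero, of the
equation of $\Lambda$.  Therefore $I_Y+I_\Pi=I_\Lambda$ and
$I_Y/I_\Sigma\cong(R/I_\Pi)(-3)$.  In particular $\Sigma$ has normal crossings
at the generic point of $\Lambda$.  In the exact sequence
\[
0\to R/I_\Sigma\to R/I_Y\oplus R/I_\Pi\to R/I_\Lambda\to0
\]
the last two terms have depth $\ge2$.  So $H^1_\fm(R/I_\Sigma)=0$, and
$H^2_\fm(R/I_\Sigma)$ is the kernel of $H^1(\cO_Y)\to H^1(\cO_\Lambda)$.  This
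kernel is zero because $\Lambda$ is a section.

\bigskip
Fix a divisor $\fd$ of degree $11$ on $E$, and put
\[
\Phi=\pi^*\fd,\qquad M=H^1_*(\cO_Y(-\Phi)).
\]
As in the proof above, $M_j=0$ for $j<0$, and $M_j=H^1(E,(S^j\cE)(-\fd))$ for
$j\ge0$.  For $h\ge1$ the system $|hH+\Phi|$ is very ample.  Let $C_h$ be a
smooth connected curve in it.  Its degree is $5h+11$, and by adjunction its
genus is $\frac12(5h^2+17h-20)$.

\head{Lemma 3.2.}  a) {\em For $h\ge1$, every curve in $|hH+\Phi|$ has Rao
module $M(-h)$.}

b) {\em A form of degree $\le3$ that annihilates $M$ lies in $I_Y$.  So if the
Rao module of a curve $D\subseteq\PP^4$ is any twist of $M$, then
$(I_D)_{\le3}\subseteq I_Y$.}

\head{Proof.}  a) For such a curve $C$ there is an exact sequence
\[
0\to H^1(\cI_C(j))\to M_{j-h}\to H^2(\cI_Y(j))=H^1(\cO_Y(j)).
\]
The last map is zero, since its source vanishes for $j=0$ and its target for
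$j\ne0$.

b) It is enough to treat a cubic $P\notin I_Y$.  It defines a nonzero map
$\cO_E\to S^3\cE$, and multiplication by $P$ from $M_0$ to $M_3$ is Serre dual
to the induced map
\[
H^0((S^3\cE)^\vee(\fd))\to H^0(\cO_E(\fd)).
\]
The bundle on the left is filtered by line bundles of degrees $2,3,4,5$, so it
is generated by global sections.  Hence this map is nonzero.  For the last
statement, note that $I_D$ annihilates the Rao module of $D$.

\head{Proposition 3.3.}  {\em The curves $C_h$, for $h\ge1$, all lie in one even
$G$-liaison class.}

\head{Proof.}  Let $C=C_h$, and let $G$ be a form of degree $g>0$ that vanishes
neither on $Y$ nor on $\Pi$.  Consider
\[
I=I_\Sigma+GI_C\ \subseteq\ I'=I_Y+GI_C .
\]
The first ideal defines a curve obtained from $C$ by an elementary Gorenstein
biliaison of height $g$ on $\Sigma$.  The second is the ideal of a curve in
$|(h+g)H+\Phi|$, because $I_C/I_Y=H^0_*(\cO_Y(-C))$.  So both have Rao module
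$M(-h-g)$.  By (3.1),
\[
I'/I\cong I_Y/(I_\Sigma+GI_Y)\cong \bigl(R/(I_\Pi,G)\bigr)(-3),
\]
which is a twist of a complete intersection ring of dimension $2$.  Thus
$H^1_\fm(R/I)\to H^1_\fm(R/I')$ is injective, hence bijective by comparing
lengths.  By (2.1), the ideal $I_Y+GI_C$ is in the even class of $C$.

Now let $C'=C_{h'}$.  The ideals $I_C/I_Y$ and $I_{C'}/I_Y$ of the domain
$R/I_Y$ are isomorphic up to twist.  Hence $I_Y+GI_C=I_Y+G'I_{C'}$ for some
forms $G,G'\notin I_Y$, which we may take of degree $\ge3$.  After adding
elements of $I_Y$ to them, we may assume that neither vanishes on $\Pi$.  So $C$
and $C'$ are in the same even class.

\bigskip
By a {\em deformation with constant deficiency modules} we mean a flat family
over a connected base of finite type whose closed fibers have isomorphic graded
deficiency modules.  This includes the deformations of Question 1.3b.

\head{Theorem 3.4.}  {\em Let $\cP_h$ be the set of all curves in $\PP^4$ with
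the same Hilbert function and the same Rao module as $C_h$.}

a) {\em $\cP_h$ is closed under elementary biliaisons of height $0$ and under
deformations with constant deficiency modules.}

b) {\em No curve of $\cP_h$ is obtained from another curve by an elementary
biliaison of positive height.  Nor is any curve of $\cP_h$ joined by two
$G$-links to a curve of smaller shift.}

c) {\em For $h\ge2$ the smooth curve $C_h$ is not minimal in its even class, and
it cannot be reached from any curve of smaller shift by ascending elementary
biliaisons and such deformations, in any order.}

\head{Proof.}  a) For biliaisons use (1.1).  In a flat family of schemes $D_t$,
the cohomology of $\cI_{D_t}(j)$ is computed, locally on the base, by a complex
of free modules $K^0\to K^1\to K^2\to\cdots$.  The ranks of the first two maps
on the fibers are lower semicontinuous.  Their sum is locally constant if
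$h^1(\cI_{D_t}(j))$ is constant.  Then each rank is locally constant, and so is
$h^0(\cI_{D_t}(j))$.

b) By (3.2) the curve $C_h$ lies on exactly five independent cubics.  So does
any $D\in\cP_h$, and by (3.2) again $(I_D)_{\le3}=I_Y$.

Suppose $D$ is obtained from $D'$ by a biliaison of height $a>0$ on $S$.  The
Rao module of $D'$ is a twist of $M$, so $D'$ lies on no quadric.  Then
(\ref{bil}) shows that $I_S$ and $I_D$ agree in degrees $\le3$.  So the Hilbert
function of $S$ begins $1,5,15,30$, and its third difference begins $1,2,3,-1$.
This is impossible for an ACM surface.

Suppose instead that AG curves $X,X'$ link $D,D'$ respectively to one curve
$D_1$.  Then $I_D/I_X$ and $I_{D'}/I_{X'}$ are twists of the canonical module of
$D_1$.  The same twists govern the Rao modules \cite[5.3.1]{M}, so
$I_D/I_X\cong(I_{D'}/I_{X'})(-a)$ with $a=\sigma(D)-\sigma(D')$.  If $a>0$, we
find as before that the Hilbert function of $X$ begins $1,5,15,30$.  Then its
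$h$-vector begins $1,3,6,5$.  But a Gorenstein $h$-vector of codimension $3$ is
symmetric and unimodal \cite[4.2]{Sta}, and no such vector begins this way.

c) The curve $C_1$ is in the same class by (3.3), and it has smaller shift.
Reading a chain of operations backwards from $C_h$, we see from a) and b) that
it never leaves $\cP_h$.

\bigskip
Thus the answer to Question 1.3b is no.  The first of these counterexamples,
$C_2$, has degree $21$ and genus $17$.

\head{Corollary 3.5.}  {\em For every $c\ge3$ and $r\ge1$ there is a non-ACM
even $G$-liaison class of codimension $c$ in $\PP^{r+c}$ having members, of
every sufficiently large shift, that cannot be reached from a smaller shift by
ascending elementary biliaisons and deformations with constant deficiency
modules.}

\head{Proof.}  Adjoin variables $y_1,\dots,y_{c-3},z_1,\dots,z_{r-1}$.  For
$V\subseteq\PP^4$, let $V^+$ be defined by $I_V$ and the $y_i$.  This operation
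preserves $G$-links, so the $C_h^+$ lie in one even class.  The only nonzero
deficiency module of $C_h^+$ is $M(-h)\otimes_kH^{r-1}_{(z)}(k[z])$, whose
annihilator agrees with $I_{Y^+}$ in degrees $\le3$.  Define $\cP_h$ using the
Hilbert function and the deficiency modules of $C_h^+$.  Then (3.4a) holds with
the same proof, and $(I_D)_{\le3}=I_{Y^+}$ for $D\in\cP_h$.

Suppose $D$ is obtained from $D'$ by a biliaison of height $a>0$ on $S$.  Then
$(I_{D'})_{\le3}\subseteq I_{Y^+}\subseteq I_D$, so
$\dim(I_D/I_S)_j\le\dim(I_D/I_S)_{j-a}$ for $j\le3$.  By induction on $j$ these
dimensions are zero.  Again the $h$-vector of $S$ begins $1,2,3,-1$, a
contradiction.

\section{Rigid Subschemes of Codimension Two}

In an arbitrary class the deficiency modules give no control of the equations.
We construct instead a scheme $Y$ of codimension $2$ that biliaisons cannot
move.  Throughout this section we fix $3\le c\le n$ and two integers
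$g,\delta\ge0$.

Let $\Gamma\subseteq\PP^3$ be a smooth rational curve lying on no cubic surface.
A general rational curve of degree $19$ will do, since by interpolation it can
be made to pass through $20$ general points.  With $Q=k[z_0,\dots,z_3]$ we have
\begin{equation}\label{gamma}
(I_\Gamma)_j=0\mbox{ for }j<4,\qquad \Ext^2_Q(Q/I_\Gamma,Q)_j=0\mbox{ for }j<-3,
\end{equation}
because the second group is dual to $H^1(\cO_\Gamma(-j-4))$.  The curve $\Gamma$
is not linearly normal, so $I_\Gamma$ has projective dimension $2$.

\head{Lemma 4.1.}  {\em There is a reduced scheme $Y_1$ of codimension $2$ in
$\PP^c$, with $H^1_*(\cI_{Y_1})\ne0$, such that the ideal of each component is
obtained from $I_\Gamma$ by substituting four independent linear forms for the
$z_i$, and the sum of the ideals of two distinct components has height $4$.}

\head{Proof.}  Take $N$ with $2N+1\ge c$.  In a polynomial ring in $4N$
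variables, take $N$ copies of $I_\Gamma$ in disjoint sets of variables.  The
intersection of the ideals they generate is their tensor product over $k$, so it
has projective dimension $2N$.  It defines a reduced scheme in $\PP^{4N-1}$
whose coordinate ring has depth $2N-1$.

Now cut by general hyperplanes until the ambient space is $\PP^c$.  The sections
are reduced, and their components are as described.  As long as the depth is
$\ge2$, each cut lowers it by $1$.  So in $\PP^{2N+1}$ the depth is $1$, that
is, $H^1_*(\cI)\ne0$.  This module has finite length, and its quotient by a
general linear form injects into the corresponding module of the hyperplane
section.  By Nakayama's lemma, $H^1_*(\cI)$ stays nonzero under the remaining
cuts.

\head{Notation 4.2.}  Choose general coordinates $y_0,\dots,y_c$ on $\PP^c$.
Put $R'=k[y_0,\dots,y_n]$ and $A'=R'/I_{Y_1}R'$.  This ring has depth $r+1$.  So
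for the generic sequence $l$ of $r+2$ linear forms, the Koszul homology
$H_1(l;A')$ is nonzero in some degree $t$.  By semicontinuity,
\begin{equation}\label{kos}
H_1(l;A')_t\ne0\quad\mbox{for every sequence $l$ of $r+2$ linear forms in $R'$.}
\end{equation}
For an integer $m\ge1$ put
\[
j_0=m(t+n+1),\qquad T=g\cdot\dim R_{j_0}.
\]
Since $T$ grows at most like $m^n$, we can fix an $m$, invertible in $k$, with
\[
m>\delta\qquad\mbox{and}\qquad m^{n+1}>T .
\]
Embed $R'$ in $R$ by $y_i=x_i^m$, and define $Y\subseteq\PP^n$ by
$I_Y=I_{Y_1}R$.  Thus $Y$ is the cone over a scheme $Y_0$ in the space $\PP^c$
with coordinates $x_0,\dots,x_c$.

We call a scheme $V$ {\em $q$-anchored} if $(I_V)_{\le q}\subseteq I_Y$, and we
put
\[
\Delta(V)=\sum_{j\le j_0}\bigl(\dim(I_Y)_j-\dim(I_V)_j\bigr).
\]

\head{Lemma 4.3.}  a) {\em $Y$ is reduced, and no component of $Y$ lies on a
hypersurface of degree $<4m$.}

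b) {\em $\Ext^2_R(R/I_Y,R)$ vanishes in degrees $<-3m$.}

c) {\em If $S$ is a $j_0$-anchored {\em ACM} scheme of codimension $c-1$, then
$\Delta(S)>T$.}

\head{Proof.}  a) Let $P$ be the coordinate ring of a component of $Y_1$, and
$L$ its field of fractions.  Each hyperplane $y_i=0$ meets that component
transversally at a smooth point lying on no other coordinate hyperplane.  So
there are discrete valuations $v_0,\dots,v_c$ of $L$ with $v_i(y_i)=1$ and
$v_i(y_j)=0$ for $j\ne i$.  By Kummer theory, $L[x_0,\dots,x_c]/(x_i^m-y_i)$ is
a field.  It contains the free $P$-module $P[x_0,\dots,x_c]/(x_i^m-y_i)$, which
is therefore a domain.  So the ideal of each component of $Y_1$ extends to a
prime ideal $\fp$ of $R$, and by flatness $I_Y$ is the intersection of these
primes.  Each $\fp$ is the extension of $I_\Gamma$ along a flat map $Q\to R$
that multiplies degrees by $m$.  Now use (\ref{gamma}).

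b) The cokernel of $R/I_Y\to\bigoplus R/\fp$ has codimension $\ge4$.  So
$\Ext^2(R/I_Y,R)$ is the direct sum of the $\Ext^2(R/\fp,R)$, and we use
(\ref{gamma}) again.

c) The ring $R/I_S$ is Cohen--Macaulay of dimension $r+2$, and finite over $R'$.
So a general sequence $l$ of $r+2$ linear forms of $R'$ is regular on it.  Put
$J=(I_S)_{\le j_0}\subseteq I_Y$.  In the exact sequence
\[
H_1(l;R/J)\to H_1(l;R/I_Y)\to H_0(l;I_Y/J)
\]
the first term vanishes in degrees $\le j_0$, since there it agrees with
$H_1(l;R/I_S)$.  The middle term is $H_1(l;A')\otimes_{R'}R$, and $R$ has a
basis over $R'$ of $m^{n+1}$ monomials of degree $<m(n+1)$.  By (\ref{kos}), the
part of the middle term of degree $\le j_0$ has dimension $\ge m^{n+1}$.  Hence
$\Delta(S)\ge m^{n+1}>T$.

\bigskip
The next result is the rigidity of $Y$.  It allows other components of
codimension $2$, of small total degree, and arbitrary components of higher
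codimension.

\head{Proposition 4.4.}  {\em Let $J\subseteq K\subseteq I_Y$ be ideals, where
$K$ has height $2$ and $\deg(R/K)\le\deg Y+\delta$.  Let $\varphi:K/J\to R/J$ be
a homomorphism that lowers degrees by $h\ge0$.  Then the image of $\varphi$ is
contained in $I_Y/J$.}

\head{Proof.}  By (4.3a) and (1.2), each component of $Y$ has degree
$\ge4m>\delta$.  So $K$ agrees with $I_Y$ at the generic points of $Y$.  The
intersection of the primary components of $K$ of height $2$ is therefore
$K'=I_Y\cap\fb$, where $\fb$ is the unit ideal or is unmixed of height $2$ and
degree $\le\delta$.  By (1.2) there is a nonzero form $P\in\fb$ of degree
$\le\delta$.  It vanishes on no component of $Y$.

Suppose the image of $\varphi$ is not contained in $\fp/J$, where $\fp$ is the
ideal of a component of $Y$.  Since $K_\fp=\fp R_\fp$, the map $\varphi_\fp$
sends the maximal ideal of the local ring $(R/J)_\fp$ onto the whole ring.  So
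this ring does not have finite length.  Hence $\fp$ contains a minimal prime of
$J$ of height $\le1$, and there is a nonzero form $F$ with
$J\subseteq(F)\subseteq\fp$.  Its degree $f$ is at least $4m$.

Consider the map $\bar\varphi:K\to R/(F)$ induced by $\varphi$.  The obstruction
to lifting it to $R$ is an element $\xi$ of degree $-h-f$ in
\[
\Ext^1(K,R)=\Ext^2(R/K,R)=\Ext^2(R/K',R).
\]
Every homomorphism $K_\fp\to R_\fp$ is multiplication by an element of $R_\fp$,
and so has image in $\fp R_\fp$.  Thus $\bar\varphi_\fp$ does not lift, and
$\xi_\fp\ne0$.  Multiplication by $P$ gives a map $R/I_Y\to R/K'$ that is an
isomorphism at $\fp$.  Pulling back $\xi$, we get a nonzero element of
$\Ext^2(R/I_Y,R)$ of degree
\[
-h-f+\deg P\le-4m+\delta<-3m .
\]
This contradicts (4.3b).

\bigskip
A chain may contain any number of biliaisons of height $0$, so we must apply
(4.4) without any loss at those steps.  For this we use degrees that depend only
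on the Hilbert function.  Let $L(I)$ be the lexicographic ideal with the Hilbert
function of $I$.  We call $j\ge1$ {\em good} for $I$ if $L(I)$ has no minimal
generator of degree $j$.

\head{Lemma 4.5.}  a) {\em If $j$ is good for $I$, then $I_{\le j}$ has a
presentation with generators and relations of degree $\le j$.}

b) {\em For each $a\ge0$ there is an integer $a^+$, depending only on $a$ and
$n$, such that every ideal has a good degree $j$ with $a<j\le a^+$.}

\head{Proof.}  a) Put $K=I_{\le j-1}$.  By Macaulay's theorem $\dim K_j\ge\dim
R_1L(I)_{j-1}=\dim I_j$.  So $K=I_{\le j}$, and $L(K)$ has no minimal generator
of degree $j$.  By Gotzmann's persistence theorem \cite{Go}, $L(K)$ is generated
in degrees $\le j-1$, so it is $(j-1)$-regular \cite{EK}.  The graded Betti
numbers of $K$ are bounded by those of $L(K)$, by the theorem of Bigatti, Hulett
and Pardue \cite{Pa}.  So $K$ is $(j-1)$-regular.

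b) Otherwise there are arbitrarily long sequences of monomials
$u_{a+1},u_{a+2},\dots$, with $\deg u_j=j$, in which no term divides another.
There are finitely many monomials of each degree, so by K\"onig's lemma there is
an infinite sequence of this kind.  This is impossible, since $R$ is noetherian.

\head{Proposition 4.6.}  {\em Let $K_0$ be an ideal of height $2$ with
$\deg(R/K_0)\le\deg Y+\delta$, containing $GI_Y$ for some nonzero form $G$ of
degree $g$.  For every $b$ there is an integer $q$ with the following property.
If $V$ is a $q$-anchored scheme of codimension $c$ with $K_0\subseteq I_V$, then
every chain of ascending elementary biliaisons ending at $V$ has total height
$\le T$, and all its members have degree $>b$.}

\head{Proof.}  We read the chain backwards from $V$.  By (1.1c), every member
$W$ satisfies
\begin{equation}\label{dom}
\dim(I_W)_i\ge\dim(K_0)_i\ge\dim(I_Y)_{i-g}\qquad\mbox{for all }i.
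\end{equation}
Summing over $i\le j_0$, we find $\Delta(W)\le g\cdot\dim R_{j_0}=T$.  Choose
$q_0\ge\max(b,j_0)$ such that $L(K_0)$ is generated in degrees $\le q_0$.
Consider one step, in which $W$ is obtained from $W'$ by a biliaison of height
$h\ge0$ on $S$.

{\bf Claim 1.}  {\em If $j\ge q_0$ is good for $I_W$ and $W$ is $j$-anchored,
then $W'$ is $(j-h)$-anchored.}

Put $K=(I_W)_{\le j}$ and $J=(I_S)_{\le j}$, so that $J\subseteq K\subseteq
I_Y$.  By (\ref{dom}), $L(K)$ contains the generators of $L(K_0)$.  So $\dim
K_i\ge\dim(K_0)_i$ for all $i$.  Hence $K$ has height $2$ and $\deg(R/K)\le\deg
Y+\delta$.  The biliaison gives a map
\[
K/J\to I_W/I_S\cong(I_{W'}/I_S)(-h)\subseteq(R/I_S)(-h).
\]
By (4.5a) the module $K/J$ has generators and relations of degree $\le j$, and
$R/J\to R/I_S$ is bijective in degrees $\le j$.  So this map lifts to a map
$\varphi:K/J\to(R/J)(-h)$.  In each degree $i\le j-h$ of $R/J$, the image of
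$\varphi$ is $(I_{W'})_i/J_i$.  The claim now follows from (4.4).

{\bf Claim 2.}  {\em If $W$ is $j_0$-anchored, then $h<j_0$ and
$\Delta(W')\le\Delta(W)-h$.}

Suppose $(I_W/I_S)_{j_0}=0$.  Then $I_S$ and $I_W$ agree in degrees $\le j_0$ by
(1.1b).  So $S$ is $j_0$-anchored and $\Delta(S)\le T$, contrary to (4.3c).
Hence $(I_W/I_S)_i\ne0$ for all $i\ge j_0$.  Then (\ref{bil}) gives
$(I_{W'})_{j_0-h}\ne0$, so $h<j_0$, and it also gives
\[
\Delta(W)-\Delta(W')=\sum_{i=1}^h\dim(I_W/I_S)_{j_0+i}\ge h .
\]

To finish, define $q_{s+1}=(q_s+j_0)^+$ for $s\ge0$, and take $q=q_{T+1}$.
Suppose a member $W$ of the chain is $q_{s+1}$-anchored.  Choose a good degree
$j$ for $I_W$ with $q_s+j_0<j\le q_{s+1}$.  Steps of height $0$ preserve the
Hilbert function, so $j$ stays good, and by Claim~1 the schemes stay
$j$-anchored through any number of such steps.  At the next step of positive
height $h$, the two claims show that we reach a $q_s$-anchored scheme, and that
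$\Delta$ drops by at least $h$.

But $0\le\Delta\le T$ for every $q_0$-anchored member.  So there cannot be $T+1$
steps of positive height.  It follows that all members are $q_0$-anchored, and
that the total height is at most $T$.  Finally, each member $W$ has smaller
dimension than $Y$.  Applying (1.2) to a point of $Y$ outside $W$, we get $\deg
W>q_0\ge b$.

\head{Corollary 4.7.}  {\em Let $\Gamma\subseteq\PP^3$ be a smooth rational
curve lying on no cubic surface.  Every sufficiently large finite set
$Z\subseteq\Gamma$ is glicci, but every chain of ascending elementary biliaisons
ending at $Z$ consists of steps of height $0$.  In particular $Z$ does not arise
from a point by such a chain.}

\head{Proof.}  Take $n=c=3$, $Y_1=\Gamma$, $g=\delta=0$ and $m=1$, so that
$Y=\Gamma$ and $T=0$.  Apply (4.6) with $K_0=I_\Gamma$ and $b=1$.  A set of more
than $q\cdot\deg\Gamma$ points of $\Gamma$ is $q$-anchored, and it is glicci by
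(2.2).

\section{Arbitrary Liaison Classes}

It remains to find anchored schemes in a given class.  The ideal $K_0$ must be
chosen before $q$, and this dictates the choice of forms below.

\head{Theorem 5.1.}  {\em Let $\cL$ be any even $G$-liaison class of codimension
$c\ge3$ in $\PP^n$.  There is a constant $T$ such that for every integer $b$
there is a scheme $V\in\cL$ with the following property.  If $V$ is obtained
from $V'$ by a chain of ascending elementary biliaisons, then}

a) {\em the total height of the chain is at most $T$;}

b) {\em $\deg V'>b$;}

c) {\em $\sigma(V')>b$, if the schemes of $\cL$ are not {\em ACM}.}

\head{Proof.}  {\bf Step 1.  Choices that do not depend on $b$.}  Fix
$V_0\in\cL$ and a regular sequence $G_1,\dots,G_{c-1}$ in $I_{V_0}$.  Put
$g=\deg G_1$ and $\delta=\deg G_1\cdot\deg G_2$.  Let $Y$ and $T$ be as in
(4.2).  Since $g<4m$, no prime of height $2$ contains both $G_1$ and $I_Y$.  So
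we can choose forms $F,F'\in I_Y$ such that $G_1,G_2,F$ and $G_1,F,F'$ are
regular sequences.  Let $f=\deg F$, and put
\[
K_0=G_1I_Y+G_2\cdot(F,F').
\]
Consider a prime of height $\le2$.  If it does not contain $G_1$, then $K_0$
agrees there with $I_Y$.  If it contains $G_1$, then $F$ or $F'$ is a unit
there, and $K_0$ agrees with $(G_1,G_2)$.  Hence $K_0$ has height $2$ and
$\deg(R/K_0)=\deg Y+\delta$.  So (4.6) applies to $K_0$.

{\bf Step 2.  Construction of $V$.}  Given $b$, let $q$ be as in (4.6).  Define
a basic double link $V_1\in\cL$ of $V_0$ by
\[
I_{V_1}=(G_1,\dots,G_{c-1})+\ell^{\,e}I_{V_0},
\]
where $\ell$ is a general linear form and $e\ge1$.  In the non-ACM case take $e$
so large that $\sigma(V_1)=\sigma(V_0)+e>b+T$.

Since $Y_0$ is reduced, we can choose distinct points $p_1,\dots,p_s\in Y_0$
such that every form of degree $\le q$ vanishing at all of them vanishes on
$Y_0$.  Let $Z_i\subseteq\PP^n$ be the cone over $\{p_1,\dots,p_i\}$, and put
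$I_{Z_0}=R$.  For $i\ge1$ the scheme $Z_i$ is ACM of codimension $c$.  The
scheme $Z=Z_s$ is $q$-anchored and is contained in $Y$.

The form $X_1=F'G_2$ lies in $I_{V_1}\cap I_Z$, and $G_1,F,X_1$ is a regular
sequence.  Extend it to a regular sequence $G_1,F,X_1,\dots,X_{c-2}$ with all
$X_i\in I_{V_1}\cap I_Z$.  For $0\le i\le s$ define
\[
I_i=(X_1,\dots,X_{c-2})+FI_{V_1}+G_1I_{Z_i}.
\]
Let $A=R/(X_1,\dots,X_{c-2})$, and let $\fa$ and $\fz_i$ be the images of
$I_{V_1}$ and $I_{Z_i}$ in $A$.  Since $G_1\in\fa$, $F\in\fz_i$, and $F,G_1$ is
a regular sequence in $A$, there is an exact sequence
\begin{equation}\label{add}
0\to(A/\fa)(-f)\oplus(A/\fz_i)(-g)\to R/I_i\to A/(F,G_1)\to0 .
\end{equation}
So $I_i$ is unmixed of height $c$.  Let $V$ be the scheme with ideal $I_s$.
Then $K_0\subseteq I_V\subseteq I_Z$, and $V$ is $q$-anchored.  Now a) and b)
follow from (4.6).

By (\ref{add}), multiplication by $F$ gives isomorphisms
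\begin{equation}\label{def}
H^j_\fm(R/I_{V_1})(-f)\cong H^j_\fm(R/I_i)\qquad\mbox{for }j\le r,
\end{equation}
compatible with the surjections $R/I_i\to R/I_{i-1}$.  So in the non-ACM case
$\sigma(V)>b+T$, and c) follows from a) and (1.1a).

{\bf Step 3.  $V$ belongs to $\cL$.}  The ideal
$I_0=(X_1,\dots,X_{c-2},G_1)+FI_{V_1}$ is a basic double link of $I_{V_1}$, so
it defines a member of $\cL$.  For $i\ge1$, (\ref{add}) gives
$I_{i-1}/I_i\cong(I_{Z_{i-1}}/I_{Z_i})(-g)$.  As in (2.2), this is a twist of
the coordinate ring of the cone over $p_i$, which is a linear space of
codimension $c$.  The map $H^r_\fm(R/I_i)\to H^r_\fm(R/I_{i-1})$ is bijective by
(\ref{def}).  So by (2.1) the ideals $I_i$ and $I_{i-1}$ are evenly $G$-linked,
and $V\in\cL$.

\head{Corollary 5.2.}  {\em An even $G$-liaison class of codimension $c\ge2$ in
$\PP^n$ is generated under ascending elementary biliaisons by members of bounded
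degree if and only if $c=2$.  For non-ACM classes the same holds with bounded
shift in place of bounded degree.}

\head{Proof.}  For $c\ge3$ use (5.1).  For $c=2$, Gorenstein liaison is complete
intersection liaison, and we use \cite[2.4, 2.10]{H2}: every member ascends from
one of least degree, and any two members of least degree are joined by
biliaisons of height $0$, so that they have the same shift.

\section{Conclusion}

All three parts of Question 1.3 have a negative answer in codimension $\ge3$:
part a) by (4.7), part b) by (3.4), and part c), for every class, by (5.1).  The
obstruction does not lie in the equivalence relation, since our examples belong
to the classes in question.  It also does not lie in the choice of minimal
elements, or in the singularities allowed on the ACM schemes that carry the
biliaisons.  So a structure theorem for Gorenstein liaison in higher codimension
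must use operations other than ascending biliaisons, and for some classes
deformations are not enough.

The two main theorems have different scopes.  Theorem~3.4 gives smooth connected
curves and allows deformations, but it concerns particular classes.  Theorem~5.1
concerns all classes, but its examples are reducible and it does not allow
deformations.  We do not know whether smooth examples exist in every class of
curves, nor for which Rao modules Question 1.3b has a positive answer.  In
particular, we have not decided the latter for the class of two skew lines.

\end{document}
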